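# Radiationless collisions of coherently coupled bright solitons and integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bright soliton collisions in the coherently coupled nonlinear Schrödinger equations with arbitrary cross phase modulation, four-wave mixing and birefringence. We prove that two orthogonally polarized solitons of any given amplitudes collide without radiation either at every relative velocity or at no more than countably many. The first alternative holds exactly when the system is the Manakov system or separates into two scalar equations. Without birefringence, the same is true when a linearly polarized or degenerate soliton meets any differently polarized soliton, whatever its profile. For the standard incoherently coupled fibre models there is no exceptional velocity at all. No small parameter or stability assumption is used. The proof follows the tail of one soliton through the other and turns the absence of radiation into a Diophantine equation for the couplings.

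## 1. Introduction

The two polarization modes of a light pulse or beam in a Kerr medium interact through their intensities and through their relative phase. In scaled variables they obey the coherently coupled nonlinear Schrödinger (NLS) equations [1]

$$
\begin{aligned}
iq_{1z}+q_{1xx}-\mu q_1+2(|q_1|^2+\sigma|q_2|^2)q_1+2\lambda q_2^2q_1^*&=0,\\
iq_{2z}+q_{2xx}+\mu q_2+2(\sigma|q_1|^2+|q_2|^2)q_2+2\lambda q_1^2q_2^*&=0 .
\end{aligned}\tag{1}
$$

Here $z$ is the propagation distance and $x$ is the transverse coordinate or retarded time. The real constants $\sigma$, $\lambda$ and $\mu$ measure cross phase modulation, four-wave mixing and birefringence. The system is known to be integrable for

$$
(\sigma,\lambda,\mu)=(0,0,\mu),\qquad(1,0,\mu),\qquad(2,\pm1,0).\tag{2}
$$

These cases reduce to the scalar NLS equation [2] or to the Manakov system [3].

For $(\sigma,\lambda,\mu)=(2,1,0)$, Kanna, Vijayajayanthi and Lakshmanan [4] constructed one- and two-soliton solutions. They distinguished degenerate solitons, with $q_2=\pm q_1$, from non-degenerate ones. They found that solitons of the same kind collide elastically, while a degenerate soliton switches the intensity of a non-degenerate one. None of these collisions emits radiation. The analysis has since been extended to any number of components [5] and to solitons with several wave numbers [6], always at integrable couplings.

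Less is known at other couplings. Integrable cases have been singled out through conservation laws [7] and the Painlevé test [8], but these criteria do not decide whether a given pair of solitons can collide cleanly. Non-integrable collisions have been examined numerically and by reduced models [9], and solutions with prescribed incoming solitons have been constructed for $\lambda=0$ [10]. For scalar NLS equations there are rigorous descriptions of collisions in perturbative regimes [11]. Inelasticity has been proved for generalized Korteweg–de Vries equations [12–14]. In particular, Muñoz [13] characterized the integrable nonlinearities through collisions of small solitons, and Martel and Merle [14] used exponential tails to avoid a small parameter. We know of no such theorem for (1).

Our objective is to find all couplings in (1) for which the radiationless collisions of [4] persist. By a soliton we mean a solution

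$$
S=\Psi(x-2vz)\,e^{i(vx-v^2z+\Omega z)}
$$

with a non-zero, exponentially decaying vector profile $\Psi$. The position and phase are included in $\Psi$. For all couplings there are *linearly polarized* solitons: $\Psi=(\eta\,\mathrm{sech}\,\eta x,0)$ with $\Omega=\eta^2-\mu$, and $\Psi=(0,\eta\,\mathrm{sech}\,\eta x)$ with $\Omega=\eta^2+\mu$.

We say that two solitons $S_1,S_2$ with velocities $2v_1\neq2v_2$ have a *radiationless collision* if there is a solution $q\in C(\mathbb R;H^1)$ of (1) such that, for some $C,\delta_0>0$,

$$
\|q(z)-S_1(z)-S_2(z)\|_{H^1}\le Ce^{\delta_0z}\qquad(z\le0),\tag{3a}
$$

$$
|q(x,z)|\le C\exp[-\delta_0\,\mathrm{dist}(x,I_z)]\qquad(z\ge0),\tag{3b}
$$

where $I_z$ is the interval with end points $2v_1z$ and $2v_2z$. Condition (3b) asks only that the light stay in the wedge spanned by the incoming velocities. It holds whenever $q$ converges exponentially in $H^1$ to a finite sum of solitons with distinct velocities in that range (section 2.1). It therefore covers elastic and shape changing collisions, as well as fusion and fission inside the wedge.

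We take $S_1$ linearly polarized along $q_1$ and consider two types of pairs, with arbitrary amplitudes.

- **Type I.** $\mu$ is arbitrary and $S_2$ is linearly polarized along $q_2$.
- **Type II.** $\mu=0$ and $S_2$ is any soliton whose $q_2$ component is not identically zero.

**Theorem.** *Fix real $\sigma,\lambda,\mu$ and a pair of type I or II.*

*(a) If (2) holds, the pair has a radiationless collision for every non-zero relative velocity and all positions and phases.*

*(b) If (2) fails, there are at most countably many relative velocities at which the pair has a radiationless collision for some positions and phases.*

*(c) For type I with $\lambda=0$, there is no such velocity unless $2\sigma=n(n+1)$ for an integer $n$.*

The paper is arranged as follows. In section 2 we show that every radiationless solution has a Hirota-like expansion about each incoming soliton, and we match the two expansions. Sections 3 and 4 treat their first- and second-order terms. In section 5 we complete the proof and extend it to degenerate solitons and to more components. Section 6 contains the conclusion.

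## 2. An expansion method for the coherently coupled NLS system

Solutions of (1) are bounded in $H^1$, by conservation of power and energy. Using the Galilean, scaling, translation, phase and reflection symmetries, we take

$$
S_1=(\varphi,0)e^{i\Omega_1z},\quad\varphi=\mathrm{sech}\,x,\qquad
S_2=\Psi(s)e^{i(vx-v^2z+\Omega_2z)},\quad s=x-2vz,
$$

with $v>0$, $\Omega_1=1-\mu$ and $\Omega_2=\eta^2+\mu$. For type I we may assume $\eta\le1$, after interchanging the two modes if necessary.

For both types,

$$
\Psi(s)\sim\alpha e^{-\eta s}+\alpha'e^{-3\eta s}+\cdots\quad(s\to+\infty),\qquad\alpha=(\alpha_1,\alpha_2),\quad\alpha_2\ne0.\tag{4}
$$

For type II this follows by iterating the integral form of $\Psi''=\eta^2\Psi+\text{cubic terms}$. The equation for $\Psi_2$ is real-linear and homogeneous in $\Psi_2$, with exponentially decaying potentials, so $\alpha_2=0$ would force $\Psi_2\equiv0$.

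We put

$$
\Delta=\Omega_1-\Omega_2,\qquad\xi=v+i\eta,\qquad\omega_0=v^2+\Delta+2i\eta v .
$$

The leading tail of $e^{-i\Omega_1z}S_2$ is then $\alpha e^{i\xi x-i\omega_0z}$.

### 2.1. Transverse decay

Suppose that $r\in C(\mathbb R;H^1)$ and $F=ir_z+r_{xx}$ satisfy

$$
\|r(z)\|_{H^1}\le Ce^{-c|z|},\qquad|F|\le C|r|^3+Ce^{-c(|x|+|z|)}.\tag{5}
$$

We show that $|r|\le Ce^{-c'(|x|+|z|)}$ for some $c'>0$. As in [15], waves moving in opposite directions are estimated from opposite ends of the $z$ axis.

Let $a(R)=\sup_z\|r(z)\|_{L^2(x>R)}$. This tends to zero as $R\to\infty$, because the orbit of $r$ is relatively compact in $L^2$. Introduce the Fourier multiplier

$$
m(k)=(R/\pi)^{1/2}\int_{-\infty}^0e^{-R(k-l)^2}\,dl,\qquad|m(k+i\epsilon)|\le e^{R\epsilon^2-R\max(k,0)^2}.
$$

For $0\le\tau\le2R$, conjugating $m\,e^{i\tau\partial_x^2}$ by $e^{\epsilon x}$ gives a multiplier bounded by $e^{5R\epsilon^2}$. With $\epsilon=1/20$, this operator therefore maps $L^2(x<R/2)$ to $L^2(x>R)$ with norm at most $e^{-R/80}$. The same holds for $(1-m)e^{-i\tau\partial_x^2}$.

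For $|z|\le R$, apply Duhamel's formula to $mr$ from $z=-R$ and to $(1-m)r$ from $z=R$. For $|z|>R$, use (5) directly. Since $|r(x,z)|^2\le2a(x)\|r_x(z)\|_{L^2}$, we obtain, with a smaller $c$ and some $C\geq1$,

$$
a(R)\le C\left[e^{-cR}+a(R/2)^2\right].
$$

Thus $b(R)=2C[a(R)+e^{-cR}]$ decreases to zero and satisfies $b(R)\le b(R/2)^2$, so it decays exponentially. The side $x<0$ is identical, and the pointwise bound follows.

Now let $\vartheta(z)$ be smooth, equal to $1$ for $z\le0$ and to $0$ for $z\ge1$. Remove the birefringence terms by the factors $e^{\pm i\mu z}$. If (3) holds, then $r=\vartheta(q-S_1-S_2)$ satisfies (5), and hence

$$
|q-S_1-S_2|\le Ce^{-c'(|x|+|z|)}\qquad(z\le0).\tag{6}
$$

If instead (3a) holds and $q$ converges exponentially to a sum $S^+$ of outgoing solitons as described in section 1, then $r=q-\vartheta(S_1+S_2)-(1-\vartheta)S^+$ satisfies (5). This gives (3b).

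### 2.2. Expansion about an incoming soliton

Let $q$ satisfy (3). Write $q=S_1+e^{i\Omega_1z}w$ and $W=(w,w^*)$. Then

$$
\mathcal LW\equiv iJW_z+W_{xx}-bW+V(x)W=\mathcal N(x,W).\tag{7}
$$

Here $J=\mathrm{diag}(1,1,-1,-1)$, $b$ is a constant real diagonal matrix, and $V$ decays exponentially. The term $\mathcal N$ has a cubic part with constant coefficients and a quadratic part with exponentially decaying coefficients. In this subsection we use only this structure, the bounds (3) and (6), and the expansion (4). The roles of the two solitons can therefore be interchanged afterwards.

*Frequencies belonging to $S_1$ alone.* Solutions $u(x)e^{-i\omega z}$ of $\mathcal LW=0$ with $\mathrm{Im}\,\omega>0$ obey

$$
u''-\kappa^2u+Vu=0,\qquad\kappa_j^2=b_j-J_j\omega,\quad\mathrm{Re}\,\kappa_j>0,\tag{8}
$$

where $\kappa=\mathrm{diag}(\kappa_j)$. Let $Z$ be the set of such $\omega$ for which (8) has a non-zero solution in $e^{-p'x}L^2$, for some $p'>0$ different from all $\mathrm{Re}\,\kappa_j$. It contains any unstable eigenvalues of $S_1$. It is invariant under $\omega\to-\omega^*$ and does not depend on velocities, positions or phases.

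The set $Z$ is countable. Indeed, the inverse $\mathcal K$ of $\kappa^2-\partial_x^2$ on $e^{-p'x}L^2$ is diagonal, with kernels

$$
\frac{e^{-\kappa_j|x-y|}}{2\kappa_j}\quad(\mathrm{Re}\,\kappa_j>p'),\qquad
\frac{e^{-\kappa_j|x-y|}-e^{-\kappa_j(x-y)}}{2\kappa_j}\quad(\mathrm{Re}\,\kappa_j<p').\tag{9}
$$

After conjugation by $e^{p'x}$ these kernels are bounded by $1/|\kappa_j|$. The Fredholm determinant of $1-\mathcal KV$ depends on $p'$ only through the index set $\{j:\mathrm{Re}\,\kappa_j<p'\}$.

The numbers $\mathrm{Re}\,\kappa_j$ are ordered in the same way as $b_j-J_j\mathrm{Re}\,\omega$. Hence the frequencies at which a given index set can occur fill a vertical half-strip, possibly of infinite width. There the determinant is analytic and tends to $1$ as $\mathrm{Im}\,\omega\to\infty$. It has countably many zeros, and every point of $Z$ is a zero of one of these finitely many determinants.

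*Form of the expansion.* Let $\Lambda$ be the additive semigroup generated by $\omega_0$, $-\omega_0^*$ and $Z$. Let $\Sigma$ be the vector formed by $e^{-i\Omega_1z}S_2$ and its conjugate. Choose a smooth function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set

$$
\theta=1-\chi(x),\qquad h=W-\theta\Sigma,\qquad g=\chi(s)h .
$$

Take $\delta\in(0,1)$ small compared with all decay rates above and with $\delta_0/2v$. By (3b) and (6),

$$
|h|\le Ce^{-3\delta s}\min(1,e^{\delta x}),\qquad|\Sigma|\le Ce^{-3\delta s}\qquad(s\ge0).\tag{10}
$$

Let $X_\Gamma$ consist of the functions $f$ supported in $s\ge0$ such that $e^{ps-\epsilon x}f\in L^2(dx\,dz)$ for all $p<\Gamma$ and all $0<\epsilon<\delta$. By (10), $g\in X_{3\delta}$.

We say that a function *has an expansion of order $\Gamma$* if it is an element of $X_\Gamma$ plus finitely many terms

$$
\chi(s)\,s^ne^{i\omega s/2v}a(x),\qquad\omega\in\Lambda,\quad\mathrm{Im}\,\omega\ge6v\delta,\quad|a(x)|\le C_\epsilon e^{\epsilon x}\ \text{ for all }0<\epsilon<\delta.\tag{11}
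$$

We prove in two steps that $g$ has expansions of all orders. The first step adapts the classical contour-shifting method [16].

*Step 1. If $f=\mathcal Lg$ has an expansion of order $\Gamma$, then $g$ has one of every order $\Gamma'<\Gamma$.*

Put $\hat g=\int e^{i\omega z}g\,dz$ and $p=\mathrm{Im}\,\omega/2v$. By Plancherel's theorem, the norm of $e^{ps-\epsilon x}g$ is proportional to the norm of $e^{(p-\epsilon)x}\hat g$ in $L^2(dx\,d\,\mathrm{Re}\,\omega)$.

Call $p'$ *admissible* at $\omega$ if $p-\delta<p'<p$. Call a function of $\omega$ *regular* if, near each point and for each $p'$ admissible there, it is meromorphic with values in $e^{-p'x}L^2$. Then $\hat f$ is regular for $2\delta<p<\Gamma$, with poles in $\Lambda$. Also, $\hat g$ is regular and has no poles for $2\delta<p<3\delta$. For any admissible $p'$ different from all $\mathrm{Re}\,\kappa_j$,

$$
\hat g=\mathcal K(V\hat g-\hat f)=-(1-\mathcal KV)^{-1}\mathcal K\hat f.\tag{12}
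$$

Suppose that $\hat g$ has been continued regularly to $p<p_*$, where $p_*<\Gamma$. Near any point of the line $p=p_*$, fix one such $p'$. Since $Z$ is countable, the analytic Fredholm theorem and (12) continue $\hat g$ meromorphically across that point.

For large $|\mathrm{Re}\,\omega|$, each $\mathrm{Re}\,\kappa_j$ is either very small or very large. There $\mathcal K$ has the same kernel for all admissible $p'$, and its norm is $O(|\omega|^{-1/2})$. Hence $\hat g$ has no poles there and is bounded in norm by $\hat f$. By compactness, $\hat g$ extends to a wider strip.

This extension is regular. Since $V=O(e^{-2\delta|x|})$, the function $V\hat g-\hat f$ is regular. Both kernels in (9) occur among the admissible weights only in the band $p-\delta<\mathrm{Re}\,\kappa_j<p$. In this band they give the same result exactly when

$$
\int e^{\kappa_jy}(V\hat g-\hat f)_j\,dy=0 .
$$

The band is connected, because $\mathrm{Re}\,\kappa_j$ runs monotonically between $0$ and $\infty$ on each horizontal line. The integral is meromorphic in the band and vanishes for $p<p_*$, so it vanishes throughout. It follows that $\hat g$ continues regularly to all $p<\Gamma$.

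Now shift the inversion contour to a line free of poles with $\Gamma'\le p<\Gamma$. The bound at large $|\mathrm{Re}\,\omega|$ justifies the shift and gives a remainder in $X_{\Gamma'}$ on $s\geq0$. The Laurent coefficients of $e^{-i\omega x/2v}\hat g$ lie in $e^{\epsilon x}H^2$ for all $0<\epsilon<\delta$, so the finitely many residues give terms of the form (11). At a pole of $\hat g$ that is not a pole of $\hat f$, the leading coefficient solves (8), so that pole belongs to $Z$.

*Step 2. If $g$ has an expansion of order $\Gamma$, then $\mathcal Lg$ has one of order $\Gamma+2\delta$.*

We have

$$
\mathcal Lg=[\mathcal L,\chi(s)]h+\chi(s)\left[\mathcal N(x,\theta\Sigma)-\mathcal L(\theta\Sigma)\right]+\chi(s)\left[\mathcal N(x,\theta\Sigma+h)-\mathcal N(x,\theta\Sigma)\right].
$$

The first term is supported in $0\le s\le1$. It lies in every $X_\Gamma$, by (3a) and the $H^1$ bound on $q$.

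Since $S_2$ solves (1), the second term is a polynomial in $\Sigma$ and $\Sigma_x$ whose coefficients decay exponentially in $|x|$. By (4) it has expansions of all orders.

In the third term, every monomial contains $h$ and at least one further factor $h$ or $\theta\Sigma$. Up to changes on $0\le s\le1$, products of terms (11) with each other, or with terms of $\theta\Sigma$, again have the form (11). The remainder of $g$ is multiplied by factors bounded by $C_\epsilon e^{-2\delta s}\max(1,e^{\epsilon x})$ for every $\epsilon>0$. These products lie in $X_{\Gamma+2\delta}$, which completes Step 2.

Starting from $g\in X_{3\delta}$ and alternating the two steps, we obtain

$$
w\sim\sum_{\omega\in\Lambda}e^{-i\omega z}w_\omega(x,z).\tag{13}
$$

Each $w_\omega$ is a polynomial in $z$, and only finitely many non-zero terms have $\mathrm{Im}\,\omega$ below any given bound. The coefficients satisfy the equations obtained by substituting (13) into (7). To see this, test against translates in $z$ of a test function and use the independence of exponential polynomials.

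### 2.3. Matching the two expansions

Interchanging the solitons gives a second expansion,

$$
q\sim e^{i(vx-v^2z+\Omega_2z)}\Big[\Psi(s)+\sum_{\omega'\in\Lambda'}e^{-i\omega'z}w'_{\omega'}(s,z)\Big].\tag{14}
$$

The elements of $\Lambda\cup\{0\}$ and $\Lambda'\cup\{0\}$ are, respectively,

$$
\omega=(j-l)(v^2+\Delta)+2i(j+l)\eta v+\zeta,\tag{15a}
$$

$$
\omega'=(j-l)(v^2-\Delta)+2i(j+l)v+\zeta'.\tag{15b}
$$

Here $j,l\ge0$ are integers. The numbers $\zeta$ and $\zeta'$ are finite, possibly empty, sums of elements of $Z$ and of the corresponding set $Z'$ for $S_2$.

**Matching rule.** *Suppose that $w_\omega$ is independent of $z$. Suppose also that one of its components has an asymptotic expansion in exponentials as $x\to-\infty$, in which $e^{ikx}$ has a non-zero coefficient. Then*

$$
\omega'=v^2-\Delta+\omega-2vk\tag{16}
$$

*is either zero or a frequency present in the same component of (14).*

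To prove this, use $x$ and $s$ as independent coordinates in the region $x<-1$, $s>1$ between the incoming solitons. Equation (13) expands $e^{-i\Omega_1z}q$ in the functions $s^ne^{i\omega s/2v}$. Equation (14) expands the same quantity in the functions $x^ne^{i(v^2-\Delta-\omega')x/2v}$.

Convolve with a narrow smooth bump. This preserves both forms and multiplies the exponential under consideration by a non-zero constant. The two remainders, with all their derivatives, are then $O(e^{-\Gamma s+|x|})$ and $O(e^{-\Gamma|x|+s})$, with $\Gamma$ as large as we wish.

Let $P(\partial_x)$ be the operator of least order with constant coefficients that annihilates the retained terms of the second expansion. Let $Q(\partial_s)$ annihilate those of the first, except for the chosen term $e^{i\omega s/2v}a(x)$, which it leaves unchanged. Apply $PQ$ and set $s=|x|$. This gives

$$
Pa=O\left(e^{(1+\mathrm{Im}\,\omega/2v-\Gamma)|x|}\right).
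$$

For large $\Gamma$, the operator $P$ must therefore annihilate $e^{i(k-\omega/2v)x}$, which is the rule.

## 3. First-order tails

In this section and the next, we suppose that a fixed pair has radiationless collisions for uncountably many $v$. Positions and phases may depend on $v$. We may discard any countable set of velocities. In particular, we may discard those at which two distinct analytic functions of $v>0$, taken from a countable family, agree.

Distinct triples $(j,l,\zeta)$ give distinct polynomials in (15a), so we may assume that they give distinct numbers. Then $\omega_0$ and $-\omega_0^*$ are not sums of two elements of $\Lambda$. The frequencies $2\omega_0$, $-2\omega_0^*$ and $\omega_0-\omega_0^*$ are such sums only in the evident way. None of these five frequencies lies in $Z$. Their coefficients in (13) are therefore independent of $z$, since the coefficient of a highest positive power of $z$ would solve (8) and place the frequency in $Z$.

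Write the first-order part of the second component of $w$ as $\psi_1e^{-i\omega_0z}+\psi_2^*e^{i\omega_0^*z}$. With $\beta=1-2\mu$ and $\omega=\omega_0$, we have

$$
\begin{aligned}
\psi_1''-\nu_1^2\psi_1+2\varphi^2(\sigma\psi_1+\lambda\psi_2)&=0,\qquad\nu_1^2=\beta-\omega,\\
\psi_2''-\nu_2^2\psi_2+2\varphi^2(\sigma\psi_2+\lambda\psi_1)&=0,\qquad\nu_2^2=\beta+\omega .
\end{aligned}\tag{17}
$$

Choose $\nu_1=i\xi$ and $\mathrm{Re}\,\nu_2<0$. By (11), $\psi=(\psi_1,\psi_2)$ decays as $x\to+\infty$, and $e^{-\nu_1x}\psi\to(\alpha_2,0)$ as $x\to-\infty$.

For $\nu=\pm\nu_j$, let $L_j(\nu)$ and $R_j(\nu)$ be the Frobenius solutions of (17) whose leading term is $e^{\nu x}$ in the $j$th entry. They equal $e^{\nu x}$ times power series in $e^{2x}$ and $e^{-2x}$, which converge for $\mathrm{Re}\,x<0$ and $\mathrm{Re}\,x>0$, respectively. They depend meromorphically on the point of the curve $\nu_1^2+\nu_2^2=2\beta$. Here and in section 4, we discard the velocities at which two leading exponents differ by an even integer.

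We first apply the matching rule to the three solutions on the left other than $L_1(\nu_1)$.

**Case (i): $L_1(-\nu_1)$.** Here $\omega=\omega_0$ and $k=-\xi$, so (16) gives

$$
\omega'=4v^2+4i\eta v.\tag{18}
$$

This agrees identically in $v$ with (15b) only if $j-l=4$, $j+l=2\eta$ and $\zeta'=4\Delta$. A non-zero $\zeta'$ is not real, so these conditions require $\Delta=0$ and $\eta\ge2$. That is impossible for type I, where $\eta\le1$, and for type II, where $\Delta=1-\eta^2$.

**Case (ii): $L_2(\pm\nu_2)$.** Here the frequency in (13) is $-\omega_0^*$, and $ik=\pm\nu_2^*$. As $v\to\infty$, the ratio $\omega'/v^2$ tends to $2i$ or $-2i$. In (15b) it tends to an integer.

After discarding countably many $v$, we therefore have $\psi=\alpha_2L_1(\nu_1)$. Decay on the right gives

$$
L_1(\nu_1)=c\,R_1(\nu_1)+d\,R_2(\nu_2).\tag{19}
$$

This holds at uncountably many points, and hence on an irreducible component of the curve, with meromorphic coefficients $c$ and $d$. The curve is a conic, or a pair of lines when $\beta=0$. Each component is invariant under $(\nu_1,\nu_2)\to(-\nu_2,\nu_1)$.

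We use (19) in three ways: after the reflection $x\to-x$, at the point $(-\nu_1,-\nu_2)$, and at the point $(-\nu_2,\nu_1)$ with the two entries interchanged. This gives

$$
\begin{aligned}
R_1(-\nu_1)&=c\,L_1(-\nu_1)+d\,L_2(-\nu_2),\\
L_1(-\nu_1)&=\tilde c\,R_1(-\nu_1)+\tilde d\,R_2(-\nu_2),\\
L_2(-\nu_2)&=\hat c\,R_2(-\nu_2)+\hat d\,R_1(\nu_1),
\end{aligned}
$$

where $\hat d=d(-\nu_2,\nu_1)$. Substituting the last two relations into the first and comparing the coefficients of $R_1(\nu_1)$, we get $d\hat d\equiv0$. Hence $d\equiv0$.

Consequently $e^{-\nu_1x}L_1(\nu_1)$ has period $i\pi$ in both half-planes. It is thus a single-valued function of $T=\tanh x$, holomorphic at $T=\pm1$. Its only singularity is the regular singular point $T=\infty$, so

$$
L_1(\nu)=e^{\nu x}\big(P_1(T),P_2(T)\big),\qquad\nu=\nu_1,\tag{20}
$$

with polynomials $P_1$ and $P_2$. Their degrees are bounded independently of $\nu$, because the indices at the singular point do not depend on $\nu$. The Frobenius recursion then shows that their coefficients are rational in $\nu$, and that $(P_1,P_2)\to(1,0)$ as $\nu\to\infty$.

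The symmetries $\nu_1\to-\nu_1$ and $(\psi_1,\psi_2,\omega)\to(\psi_2,\psi_1,-\omega)$ now give four independent meromorphic solutions of (17) for generic $\omega$. Put $u_\pm=\psi_1\pm\psi_2$ and $y=x-i\pi/2$. Then

$$
u_\pm''-\beta u_\pm+2(\sigma\pm\lambda)\varphi^2u_\pm=-\omega u_\mp,\qquad\varphi^2=-y^{-2}+\tfrac13+O(y^2).\tag{21}
$$

All indices at $y=0$ must be integers, and so

$$
2(\sigma\pm\lambda)=n_\pm(n_\pm+1),\qquad n_\pm\in\{0,1,2,\dots\}.\tag{22}
$$

The substitution $q_2\to iq_2$ reverses the sign of $\lambda$. We may therefore assume $\lambda\ge0$, that is, $n_+\ge n_-$.

We shall also need (20) for large $\nu$. Normalize it by $P_1(0)=1$ and write $P_j=\sum_nP_{j,n}(T)\nu^{-n}$. With primes denoting $x$-derivatives, (17) gives

$$
\begin{aligned}
2P_{1,n+1}'&=-P_{1,n}''-2\varphi^2(\sigma P_{1,n}+\lambda P_{2,n}),\\
2P_{2,n+2}&=-P_{2,n}''-2P_{2,n+1}'+2\beta P_{2,n}-2\varphi^2(\sigma P_{2,n}+\lambda P_{1,n}).
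\end{aligned}
$$

Since $T'=\varphi^2=1-T^2$, induction shows that $\deg P_{j,n}\le n$, and

$$
P_1=1-\frac{\sigma T}{\nu}+\frac{(\sigma^2-\sigma)T^2}{2\nu^2}+\cdots,\qquad P_2=-\frac{\lambda(1-T^2)}{\nu^2}+\cdots.\tag{23}
$$

## 4. Second-order tails

The first order cannot settle the problem. For example, (17) is reflectionless whenever $\lambda=0$ and $2\sigma=n(n+1)$. We therefore examine the reaction of the tail on $S_1$, at the frequencies

$$
\varpi=\omega_0-\omega_0^*=4i\eta v\qquad\text{and}\qquad\varpi=2\omega_0 .
$$

The forcing of the first component at these frequencies has one part quadratic in $w_2$ and one part quadratic in $w_1$. The latter vanishes if $\alpha_1=0$, because $\omega_0\notin Z$.

If $\alpha_1\ne0$, we subtract the scalar two-soliton solution [2] whose incoming solitons are $S_1$ and a sech soliton with tail $(\alpha_1,0)e^{-\eta s}$. The first components of the two solutions have the same first-order terms, again because $\omega_0\notin Z$. The subtraction therefore removes the forcing quadratic in $w_1$. The proof of the matching rule applies to the difference, with the union of the two sets $\Lambda'$.

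Let the subscripts $R$ and $I$ denote real and imaginary parts. The remaining second-order terms obey

$$
\begin{aligned}
\partial_zw_{1I}+H_+w_{1R}&=2\varphi\left[(\sigma+\lambda)w_{2R}^2+(\sigma-\lambda)w_{2I}^2\right],\\
-\partial_zw_{1R}+H_-w_{1I}&=4\lambda\varphi\,w_{2R}w_{2I},
\end{aligned}\tag{24}
$$

where $H_+=1-\partial_x^2-6\varphi^2$ and $H_-=1-\partial_x^2-2\varphi^2$. We use the known conjugation identity [17]

$$
B^2H_+H_-=(1-\partial_x^2)^2B^2,\qquad B=\varphi\,\partial_x\,\varphi^{-1}.\tag{25}
$$

Eliminating $w_{1R}$ from (24), we find that the coefficient $Y$ of $e^{-i\varpi z}$ in $B^2w_{1I}$ satisfies

$$
\left[(1-\partial_x^2)^2-\varpi^2\right]Y=\varphi\,G''.\tag{26}
$$

Here $G$ is the coefficient of $e^{-i\varpi z}$ in

$$
2\partial_z\left[(\sigma+\lambda)w_{2R}^2+(\sigma-\lambda)w_{2I}^2\right]-4\lambda\,\mathcal D(w_{2R}w_{2I}),\qquad\mathcal D=\partial_x^2-2T\partial_x+4\varphi^2.\tag{27}
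$$

By (20), $\varphi G''$ is meromorphic in $x$. It is multiplied by $e^{i\pi\gamma}$ under $x\to x+i\pi$, where $\gamma=1-2\eta$ for the first frequency and $\gamma=1+2i\xi$ for the second.

For $x<0$, the solution of (24) at frequency $\varpi$ is $e^{\gamma x}$ times a power series in $e^{2x}$, plus a combination of four homogeneous Frobenius solutions. The latter begin with waves $e^{ikx-i\omega z}$ in $w_1$, where $k^2=\omega-1$ and $\omega=\varpi$ or $-\varpi^*$. In (16) they give the following behaviour as $v\to\infty$.

- For $\omega=4i\eta v$, the frequency $\omega'$ contains a term of order $v^{3/2}$.
- For $\omega=2\omega_0$, we have $\omega'/v^2\to3\pm2\sqrt2$.
- For $\omega=-2\omega_0^*$, we have $\omega'/v^2\to-1\pm2\sqrt2\,i$.

None of these functions has the form (15b). After discarding countably many $v$, the homogeneous solutions are absent. Hence $Y(x+i\pi)=e^{i\pi\gamma}Y(x)$ for $\mathrm{Re}\,x<0$. As $x\to+\infty$, $Y$ and its derivatives are bounded, by (11) and (24).

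Let $K^2=1-\varpi$ with $\mathrm{Re}\,K<0$, and factor the operator in (26) as $(\partial_x+K)\Pi(\partial_x)$. Then $E=e^{Kx}\Pi Y$ is a primitive of $e^{Kx}\varphi G''$, and it vanishes at $+\infty$. It therefore has the multiplier $e^{i\pi(\gamma+K)}$ in the right half-plane as well as in the left. The integrals of $e^{Kx}\varphi G''$ along the four sides of the rectangle with corners $\pm1$, $\pm1+i\pi$ then cancel. We conclude that

$$
\operatorname*{Res}_{y=0}\ \frac{e^{Ky}\,G''}{\sinh y}=0.\tag{28}
$$

Apart from a non-zero factor, the left side is a polynomial in $K(v)$ with coefficients rational in $v$. It vanishes for uncountably many $v$, and therefore identically. We may now let $v\to\infty$.

**Case (i): $\varpi=4i\eta v$.** Equation (27) gives

$$
G=8\eta v\left[\sigma(|\psi_1|^2+|\psi_2|^2)+2\lambda\,\mathrm{Re}(\psi_1\psi_2^*)\right]-4\lambda\,\mathcal D\,\mathrm{Im}(\psi_1\psi_2^*),
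$$

continued analytically from real $x$. From (23), with $\nu=iv-\eta$,

$$
|P_1|^2=1+\frac{\sigma(T^2+2\eta T)}{v^2}+O(v^{-3}),\qquad P_1P_2^*=\frac{\lambda(1-T^2)}{v^2}+O(v^{-3}).
$$

Up to a factor independent of $x$, we obtain

$$
G=e^{-2\eta y}\Big[\sigma+\frac{(\sigma^2-2\lambda^2)T^2+2\sigma^2\eta T+2\lambda^2}{v^2}+\sum_{n\ge3}\frac{h_n(T)}{v^n}\Big].
$$

This series converges for large $v$ in a fixed finite-dimensional space of polynomials. We have $\deg P_{j,n}\le n$ and $\mathrm{Im}(P_1P_2^*)=O(v^{-3})$, and $\mathcal D$ raises degrees by at most two. Hence $\deg h_3\le3$, and $\deg h_n\le n+1$ for $n\ge4$.

Near the pole, $T=\coth y$. The term $e^{-2\eta y}T^j$ contributes $O(K^{j+2})$ to (28). For $j=0$ its contribution is $4\eta^2$, and for $j=2$ it is $K^4/4+O(K^3)$. Since $K^2=1-4i\eta v$, the residue equals

$$
4\eta^2(\sigma-\sigma^2+2\lambda^2)+O(v^{-1/2}).
$$

Therefore

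$$
\sigma(\sigma-1)=2\lambda^2.\tag{29}
$$

Equations (22) and (29) form a quartic Diophantine equation, which we solve by a factorization in the manner of Runge. Put

$$
M=n_++n_-+1,\qquad N=n_+-n_-,\qquad\rho=M^2+N^2=8\sigma+1 .
$$

Then $MN=4\lambda$, and (29) becomes $(\rho-1)(\rho-9)=8M^2N^2$. The integers $U_\pm=M^2-N^2\pm2MN$ therefore satisfy

$$
U_+U_-=10\rho-9,\qquad U_+^2+U_-^2=2\rho^2 .
$$

Since $M>N\ge0$, we have $U_+\ge\rho\geq1$, so $0<U_-<10$. Moreover $U_-=(2n_-+1)^2-2N^2\equiv\pm1\pmod 8$. Thus $U_-$ is $1$, $7$ or $9$.

Eliminating $U_+$ gives $U_-^4+(10\rho-9)^2=2U_-^2\rho^2$. Its positive integer roots are $\rho=1$ for $U_-=1$, $\rho=17$ and $73$ for $U_-=7$, and $\rho=9$ for $U_-=9$. Hence

$$
(\sigma,\lambda)=(0,0),\quad(1,0),\quad(2,1)\quad\text{or}\quad(9,6).\tag{30}
$$

**Case (ii): $\varpi=2\omega_0$.** This frequency removes the last possibility. For $(\sigma,\lambda)=(9,6)$, equation (27) shows that $G$ is proportional to

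$$
\omega_0(5u_+^2-u_-^2)-2\mathcal D(u_+u_-).
$$

Put $t=\nu y$ and let $v\to\infty$. Then $\omega_0/\nu^2\to-1$, and $K/\nu\to k$ with $k^2=2$.

Since $\deg P_{j,n}\le n$, the functions $u_\pm$, divided by a common constant, converge locally uniformly for $t\neq0$. Their limits are $e^t$ times polynomials in $1/t$ with constant term $1$. By (21) the limits solve

$$
u_+''-30t^{-2}u_+=u_-,\qquad u_-''-6t^{-2}u_-=u_+ .
$$

These equations determine the coefficients recursively:

$$
\begin{aligned}
u_+&=e^t\left(1-9t^{-1}+42t^{-2}-126t^{-3}+252t^{-4}-252t^{-5}\right),\\
u_-&=e^t\left(1-9t^{-1}+30t^{-2}-42t^{-3}\right).
\end{aligned}\tag{31}
$$

Up to a factor, the limit of $G$ is

$$
\mathcal G=5u_+^2-u_-^2+2\left(\partial_t^2-2t^{-1}\partial_t-4t^{-2}\right)(u_+u_-)=\sum_{n\le10}g_nt^{-n},\tag{32}
$$

with rational coefficients $g_n$. Writing (28) as an integral over $|t|=1$ and passing to the limit gives

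$$
\sum_{n=-2}^{10}\frac{n(n+1)}{(n+2)!}\,g_n\,k^{n+2}=0.\tag{33}
$$

The terms with even $n$ are rational. By the Appendix, those with odd $n$ add up to $-\frac{224}{5}k^3$, which is irrational. So (33) fails, and $(\sigma,\lambda)=(9,6)$ is excluded.

## 5. Collision of solitons

### 5.1. Non-integrable couplings

Suppose that radiationless collisions occur for uncountably many velocities. By section 4, $(\sigma,|\lambda|)$ is $(0,0)$, $(1,0)$ or $(2,1)$. It remains to show that $\mu=0$ in the last case.

In that case the indices of (21) are $-2,-1,2,3$, and all solutions are meromorphic for generic $\omega$. Taking the even part of a solution of index $-2$, we obtain a solution

$$
u_+=y^{-2}+a_0+\cdots,\qquad u_-=b_0+b_2y^2+\cdots .
$$

The terms in $y^{-2}$ give $a_0=(2-\beta)/6$ and $b_0=\omega/2$. In the constant term of the equation for $u_-$, the coefficient $b_2$ cancels and leaves

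$$
\left(\tfrac23-\beta\right)b_0+\omega a_0=\tfrac23\,\omega(1-\beta)=0 .
$$

Thus $\beta=1$ and $\mu=0$. This proves part (b).

### 5.2. Integrable couplings

Part (a) follows from known solutions. When $\lambda=0$, the factors $e^{\pm i\mu z}$ remove the birefringence. For $\sigma=\lambda=0$, the system is then a pair of scalar NLS equations. For $(2,1,0)$ the same is true of the fields $q_1\pm q_2$, and for $(2,-1,0)$ of $q_1\pm iq_2$ (cf. [8]). In each scalar field a soliton is either zero or a sech pulse. The one- and two-soliton solutions of [2] therefore supply the collision.

For $(\sigma,\lambda)=(1,0)$ and $\mu=0$, the two components of a profile are decaying solutions of the same scalar linear equation, so they are proportional. The Manakov two-soliton solution [3], which admits arbitrary incoming polarizations, supplies the collision.

All these solutions converge exponentially at both ends, with unchanged velocities. By section 2.1 they satisfy (3).

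### 5.3. Collisions without four-wave mixing

We now prove part (c), without discarding any velocity. Let $\lambda=0$ and consider a pair of type I. We may take $\mu=0$, $\eta\le1$ and $\Delta=1-\eta^2$.

First, $Z$ and $Z'$ are empty. In the mode orthogonal to the soliton, (8) consists of scalar equations with a real potential. A solution in $e^{-p'x}L^2$ vanishes if $p'>\mathrm{Re}\,\kappa_j$. If $p'<\mathrm{Re}\,\kappa_j$, a non-zero solution would be an $L^2$ eigenfunction with a non-real eigenvalue, which is impossible.

In the mode of the soliton, (25) shows that $B^2w_{1I}$ solves an equation with constant coefficients. It lies in $e^{-p'x}L^2$, so it vanishes. Then $w_{1I}$ is a combination of $\varphi$ and $x\varphi$, both of which are annihilated by $H_+H_-$. Since $H_+H_-w_{1I}=\omega^2w_{1I}$ and $\omega\neq0$, the solution is zero.

It follows that $\omega_0$ has the least imaginary part in $\Lambda$. So $\psi_1$ is independent of $z$ and solves the first equation of (17), which is now scalar. Its exponents $\pm i\xi$ never differ by an integer, and

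$$
\psi_1=\alpha_2L_1(i\xi)+c_0L_1(-i\xi)=c_1R_1(i\xi).
$$

If $c_0=0$, then $\psi_1$ is meromorphic, as in (20). It has an integer index at the pole, and so $2\sigma=n(n+1)$.

If $c_0\ne0$, the frequency (18) must occur in the $q_2$ component of (14). By (15b), this requires $j+l=2\eta\le2$.

- If $j+l=2$, then $\Delta=0$, and the real parts give $j-l=4$. This is impossible.
- If $j+l=1$, the frequency is of first order. But $S_1$ has no $q_2$ tail and $Z'$ is empty, so the $q_2$ component of (14) has no first-order term.

This proves part (c) and completes the proof of the theorem. Part (c) applies in particular to strongly birefringent fibres ($\sigma=2/3$) and to pulses of different wavelengths with equal dispersion ($\sigma=2$). For these models no amplitudes, phases or velocities give a radiationless collision.

### 5.4. Collision between degenerate and non-degenerate solitons

Let $\mu=0$, and introduce the Stokes parameters $s_1=|q_1|^2-|q_2|^2$ and $s_2+is_3=2q_1^*q_2$. The quartic part of the energy is proportional to

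$$
a_1s_1^2+a_2s_2^2+a_3s_3^2,\qquad(a_1,a_2,a_3)=\Big(1,\ \frac{1+\sigma+\lambda}2,\ \frac{1+\sigma-\lambda}2\Big).
$$

The list (2) says that $(a_1,a_2,a_3)$ is proportional to $(1,1,1)$ or to a permutation of $(2,1,1)$. Degenerate solitons, with $q_2=\pm q_1$, exist when $a_2>0$. Circularly polarized solitons, with $q_2=\pm iq_1$, exist when $a_3>0$.

A unitary change of basis that permutes the Stokes axes, followed by a rescaling, turns either kind into a linearly polarized soliton. It preserves both the form of (1) and the list (2). Hence parts (a) and (b) also hold when $S_1$ is degenerate or circularly polarized and $S_2$ is any soliton that is not polarized like $S_1$. The profile of $S_2$ may have any number of humps.

In particular, the switching collision between a degenerate and a non-degenerate soliton found in [4] has no radiationless counterpart at any coupling outside (2) with $\mu=0$, except possibly at countably many velocities for each pair.

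### 5.5. More than two components

Consider, for $m\ge3$,

$$
iq_{jz}+q_{jxx}+2\Big(|q_j|^2+\sigma\sum_{l\ne j}|q_l|^2\Big)q_j+2\lambda q_j^*\sum_{l\ne j}q_l^2=0,\qquad j=1,\dots,m.\tag{34}
$$

Setting all but two components to zero gives (1) with $\mu=0$. Unless $(\sigma,\lambda)$ appears in (2), part (b) applies to this reduction.

For $(\sigma,\lambda)=(2,1)$, set instead $q_1=q_2=Q_1/2$ and $q_3=Q_2/\sqrt2$, with the other components zero. This gives (1) with $(\sigma,\lambda)=(1,\tfrac12)$, except that the self phase modulation of $Q_2$ is halved. The value of that coefficient was not used in sections 2 and 3 once $\eta\le1$ had been arranged. Since (22) fails, part (b) holds for type I pairs with $\eta\le1$ in this reduction too.

Thus (34) has a two-component reduction with no radiationless collision at all but countably many velocities, unless $(\sigma,\lambda)$ is $(0,0)$, $(1,0)$ or $(2,-1)$. These are the uncoupled system, the Manakov system and the integrable system solved in [5].

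## 6. Conclusion

We have determined all couplings for which solitons of types I and II in the coherently coupled NLS system (1) collide without radiation over an uncountable set of velocities. They are exactly the integrable couplings (2).

The absence of radiation forces the first- and second-order tails of one soliton to be single-valued around the complex poles of the other. Conditions of this kind are familiar from the theory of potentials with trivial monodromy [18], and they are imposed in the perturbative Painlevé test [19]. Here they are derived from the behaviour of a solution at real $x$ and $z$.

The result has three limits. We have not shown that the countable set in part (b) is empty, except in the situation of part (c). The theorem concerns the exponential conditions (3), and gives no lower bound for the emitted power. Finally, one of the two incoming solitons must be linearly polarized, degenerate or circularly polarized.

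## Appendix

The products of the functions (31), and the function $\mathcal G$ in (32), are equal to $e^{2t}$ times polynomials in $1/t$. The coefficients of $t^{-j}$ are listed below. If $e_j$ are those of $u_+u_-$, the differential operator in (32) replaces them by $4e_j-4je_{j-1}+(j+2)(j-3)e_{j-2}$.

| $j$ | $u_+^2$ | $u_-^2$ | $u_+u_-$ | $\mathcal G_j$ |
|---|---|---|---|---|
| 0 | 1 | 1 | 1 | 12 |
| 1 | −18 | −18 | −18 | −224 |
| 2 | 165 | 141 | 153 | 2188 |
| 3 | −1008 | −624 | −816 | −14616 |
| 4 | 4536 | 1656 | 3024 | 73164 |
| 5 | −15624 | −2520 | −8064 | −283920 |
| 6 | 41580 | 1764 | 15120 | 859320 |
| 7 | −84672 | 0 | −18144 | −1995840 |
| 8 | 127008 | 0 | 10584 | 3392928 |
| 9 | −127008 | 0 | 0 | −3792096 |
| 10 | 63504 | 0 | 0 | 2095632 |

The Laurent coefficients are $g_n=\sum_{l\ge0}2^l\mathcal G_{n+l}/l!$. This gives

$$
g_1=-\frac{72}5,\qquad g_3=0,\qquad g_5=-\frac{11424}5,\qquad g_7=0,\qquad g_9=399168 .
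$$

The term $n=-1$ in (33) vanishes. Since $k^4=4$, the terms with odd $n$ add up to

$$
k^3\Big(\frac{g_1}3+\frac{4g_5}{168}+\frac{16\cdot90\,g_9}{11!}\Big)=k^3\Big(-\frac{24}5-\frac{272}5+\frac{72}5\Big)=-\frac{224}5\,k^3 .
$$
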